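\documentclass[12pt,letterpaper,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
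\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fX}{\mathfrak X}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\title{Spherical varieties with quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M27, 14L30, 14B05, 14G17}
\keywords{Spherical variety, quotient singularity, coloured fan, Cox construction}

\begin{document}

\begin{abstract}
We determine which spherical varieties in characteristic zero have quotient singularities: the coloured fan must be simplicial, and each of its cones must satisfy one numerical equation. This extends Monahan's theorem on horospherical varieties and answers a question of his. The main step holds in every characteristic, and says that a locally factorial spherical variety with tame quotient singularities is smooth. It follows that, in every characteristic, a quasiprojective spherical variety with tame quotient singularities is a finite abelian quotient of a smooth variety.
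\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $k$ be an algebraically closed field. A variety over $k$ has \emph{quotient singularities} if each of its points has an \'etale neighbourhood $U/F$ with $U$ smooth and $F$ a finite group. These singularities are \emph{tame} if the orders of the groups can be chosen invertible in $k$. Smooth varieties are included, and tameness is automatic in characteristic $0$. Given a class of varieties, one would like to recognize the members with quotient singularities, and to know whether their local presentations can be replaced by a global one. The second problem is due to Fulton \cite[Question 1.1]{GS15}.

\begin{question}[Fulton's question]\label{q:fulton}
Is a variety with tame quotient singularities necessarily isomorphic to $V/F$, for a finite group $F$ acting on a smooth variety $V$?
\end{question}

Geraschenko and Satriano \cite[Theorem 1.2]{GS15} proved the following for a quasiprojective variety $X$ with tame abelian quotient singularities: $X$ is a finite abelian quotient of a smooth quasiprojective variety if and only if it is the geometric quotient of a smooth quasiprojective variety by a torus acting with finite stabilizers. This settles the quasiprojective toric case. They also showed that abelian local groups do not guarantee such a presentation.

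Monahan \cite{Mon24} treated horospherical varieties in characteristic $0$. He characterized those with quotient singularities by their coloured fans, and deduced a positive answer to Question~\ref{q:fulton} for the quasiprojective ones. He then asked whether the two results extend to \emph{spherical} varieties, that is, normal varieties with an action of a connected reductive group for which a Borel subgroup has a dense orbit \cite[Section 1.2]{Mon24}. We extend both. The characterization is Theorem~\ref{thm:main} below, and the global statement needs no assumption on the characteristic.

\begin{theorem}[Fulton's question for spherical varieties]\label{thm:fulton}
In any characteristic, a quasiprojective spherical variety with tame quotient singularities is isomorphic to $V/F$, where $V$ is a smooth quasiprojective variety and $F$ is a finite abelian group.
\end{theorem}

Quasiprojectivity enters only through \cite{GS15}, and we make no claim without it. Both extensions rest on the next theorem, in which $\wt X\to X$ is the torus quotient given by the Cox construction of Section~\ref{subsec:cox}.

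\begin{theorem}[Quotient singularities and factoriality]\label{thm:factorial}
Let $X$ be a spherical variety in any characteristic.
\begin{enumerate}
\item If $X$ is locally factorial and has tame quotient singularities, then $X$ is smooth.
\item $X$ has tame quotient singularities if and only if its local class groups $\Cl(\cO_{X,x})$ are finite of order invertible in $k$ and $\wt X$ is smooth.
\end{enumerate}
\end{theorem}

\begin{remark}
Neither sphericity nor tameness can be dropped from (1). The complex surface $x^2+y^3+z^5=0$ is a factorial quotient singularity, and it has a $\Gm$-action with orbits of codimension one. Example~\ref{ex:wild} gives a singular, locally factorial spherical variety with wild quotient singularities.
\end{remark}

\subsection{Characterization of quotient singularities}\label{subsec:characterization}

We need some of the combinatorics of spherical varieties, for which we refer to \cite{Kno91,Per18,Tim11}. Let $X$ be spherical under $G$. Fix a Borel subgroup $B$ and a maximal torus $T\subseteq B$, with simple roots $S$.

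An \emph{eigenfunction} is a nonzero $B$-semi-invariant function. The weights of the eigenfunctions in $k(X)$ form a lattice $M$, with dual $N$, and a weight $\mu\in M$ determines its eigenfunction $f_\mu$ up to a scalar. The set $\cD(X)$ of $B$-stable prime divisors is finite, and each $D\in\cD(X)$ defines a point $u_D\in N$ by $\langle u_D,\mu\rangle=\ord_D(f_\mu)$. The elements of $\cD(X)$ which are not $G$-stable are the \emph{colours}. A simple root \emph{moves} $D$ if the corresponding minimal parabolic subgroup does not stabilize $D$.

The coloured fan $\Sigma^c$ of $X$ has one coloured cone $\sigma^c=(\sigma,\cF)$ for each $G$-orbit $Y$. Write $\cD_\sigma$ for the set of $D\in\cD(X)$ containing $Y$. Then $\sigma$ is spanned by the $u_D$ with $D\in\cD_\sigma$, and $\cF$ is the set of colours in $\cD_\sigma$. The other elements of $\cD_\sigma$ correspond to the rays of $\sigma$ containing no $u_D$ with $D\in\cF$. Put
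\[
\dv_\sigma\colon M\to\Z^{\cD_\sigma},\quad \mu\mapsto\sum_{D\in\cD_\sigma}\langle u_D,\mu\rangle D,
\qquad A_\sigma:=\operatorname{coker}(\dv_\sigma).
\]

\begin{definition}[Simplicial]
The coloured fan $\Sigma^c$ is \emph{simplicial} if the family $(u_D)_{D\in\cD_\sigma}$ is linearly independent for every $\sigma^c\in\Sigma^c$. Equivalently, every $A_\sigma$ is finite.
\end{definition}

For the rest of this subsection, $k$ has characteristic $0$. Then $\Sigma^c$ is simplicial exactly when $X$ is $\Q$-factorial \cite[Theorem 4.2.3]{Per18}. Monahan's theorem \cite[Theorem 1.7]{Mon24} says that a horospherical variety has quotient singularities if and only if its fan is simplicial and satisfies a condition on Dynkin diagrams, which he calls vividness. The general condition has to involve the spherical roots (see Example~\ref{ex:quadrics}). Recall that the $G$-invariant valuations of $k(X)$ form a cone $\cV\subseteq N_\Q$, and that the \emph{spherical roots} are the primitive outer normals in $M$ to its facets. Horospherical varieties are the ones with no spherical roots.

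We attach the following data to $\sigma^c=(\sigma,\cF)$.
\begin{itemize}
\item Let $S_\sigma$ be the set of simple roots which move no colour outside $\cF$, and let $S^p\subseteq S_\sigma$ be the set of those which move no colour at all. Let $P\subseteq P_\sigma$ be the parabolic subgroups containing $B$ associated with $S^p\subseteq S_\sigma$, and let $L\supseteq T$ be the Levi subgroup of $P_\sigma$.
\item For $D\in\cD_\sigma$, let $V_D$ be the simple module of the Lie algebra of $[L,L]$ with the following highest weight. Its value on $\alpha^\vee$, for $\alpha\in S_\sigma$, is $0$ if $\alpha$ does not move $D$, is $2$ if $\alpha$ moves $D$ and $2\alpha$ is a spherical root, and is $1$ otherwise.
\item Let $\Pi_\sigma$ be the set of spherical roots in the span of $S_\sigma$, normalized as for the spherical closure. This means that certain roots are doubled, by the combinatorial rule recalled in \cite[Section 1]{Gag15}. In the language of that paper, $\Pi_\sigma$ is the set of spherical roots of the spherical closure of the localization at $S_\sigma$.
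\end{itemize}

\begin{definition}[Vivid]\label{def:vivid}
Call $D\in\cD_\sigma$ \emph{maximal} if there is no nonzero $\vartheta\in\Z_{\geq0}\Pi_\sigma$ for which $D+\dv_\sigma(\vartheta)$ is effective. Let $\cD_\sigma^{\max}$ be the set of maximal divisors. The cone $\sigma^c$ is \emph{vivid} if
\begin{equation}\label{eq:vivid}
\sum_{D\in\cD_\sigma^{\max}}\dim V_D=\#\cD_\sigma+\dim P_\sigma/P.
\end{equation}
The fan $\Sigma^c$ is \emph{vivid} if all of its coloured cones are.
\end{definition}

For horospherical varieties this is equivalent to Monahan's definition (Remark~\ref{rem:horospherical}), so his theorem is a special case of the following.

\begin{theorem}[Characterization of quotient singularities]\label{thm:main}
Let $X$ be a spherical variety in characteristic $0$, with coloured fan $\Sigma^c$. The following are equivalent.
\begin{enumerate}
\item $X$ has quotient singularities.
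\item $\Sigma^c$ is simplicial and vivid.
\item $X$ has a Zariski open cover by simplicial affine toric varieties.
\end{enumerate}
When they hold, each point of the orbit associated with $\sigma^c$ has a Zariski neighbourhood isomorphic to
\[
\A^a\times\Gm^b\times\Bigl(\bigoplus_{D\in\cD_\sigma^{\max}}V_D^*\Bigr)\Big/\Hom(A_\sigma,\Gm)
\]
for some $a,b\geq0$, where the finite group acts on $V_D^*$ by the character $[D]\in A_\sigma$.
\end{theorem}

Apart from \cite{Mon24}, the closest earlier results are criteria for smoothness. The first is due to Brion \cite{Bri91}. Gagliardi \cite[Theorem 1.2]{Gag15}, extending work of Camus \cite{Cam01}, gave a criterion based on the classification of multiplicity-free spaces. Gagliardi, Hofscheier and Pearson \cite{GHP26} recently established a numerical criterion, whose proof uses the same classification. Monahan suggested that one might detect quotient singularities by weakening local factoriality to $\Q$-factoriality in Gagliardi's criterion, and Corollary~\ref{cor:gagliardi} confirms this. Theorem~\ref{thm:main} itself uses neither these criteria nor the classification of multiplicity-free spaces.

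We follow \cite{Mon24} in reducing to the factorial case by the Cox construction, and in deducing Theorem~\ref{thm:fulton} from \cite{GS15}. Monahan handles the factorial case by computing a fundamental group for a multicone over a flag variety. No such model is available in general, and we degenerate to a normal bundle instead.

\subsection{Open questions}

Monahan's criterion remains valid in positive characteristic once tameness is accounted for (Corollary~\ref{cor:horospherical}). For arbitrary spherical varieties in characteristic $2$, however, the coloured fan and the valuation cone do not determine whether the singularities are tame quotient singularities (Example~\ref{ex:two}). We do not know what happens for the other primes.

\begin{question}
Is there a combinatorial characterization of spherical varieties with tame quotient singularities in odd characteristic?
\end{question}

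By Theorem~\ref{thm:factorial}, the essential case is that of deciding when a locally factorial spherical variety is smooth.

\subsection{Fixed notation}

We keep the notation of Section~\ref{subsec:characterization}. The characteristic $p\geq0$ of $k$ is arbitrary unless we say otherwise, and a ``power of $p$'' means $1$ when $p=0$. Varieties are irreducible. After replacing $G$ by a finite cover, we assume that line bundles on normal $G$-varieties are linearizable. We use two standard consequences of the geometric reductivity of reductive groups. On an affine variety, invariants separate disjoint closed stable subsets, and an invariant function on a closed stable subvariety has a power which extends to an invariant function.

\section{Preliminaries}\label{sec:prelim}

This section sets up the local models and the Cox construction, and shows that vividness amounts to smoothness in the factorial case.

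\subsection{Affine local structure}\label{subsec:local}

Let $Y$ be the orbit associated with $\sigma^c$, and let $\Omega$ be the complement in $X$ of the divisors in $\cD(X)\setminus\cD_\sigma$. In any characteristic, $\Omega$ is affine, $\Omega\cap Y$ is a single $B$-orbit, and $Y$ is the unique closed orbit in $G\cdot\Omega$. Moreover, every closed $G$-stable subvariety of $X$ has a dense $B$-orbit. See \cite[Theorem 2.1 and Corollary 2.2]{Kno91}.

Suppose that $p=0$. The local structure theorem \cite{BLV86} gives an $L$-equivariant isomorphism
\[
\Omega\cong R_u(P_\sigma)\times Z,
\]
where $Z$ is an affine spherical $L$-variety with closed orbit $Y_0:=Y\cap Z$. We use the following standard facts; see \cite{Bri90,Lun01,Gag15} and \cite[Sections 15, 21, 22 and 30]{Tim11}.
\begin{itemize}
\item[(a)] The weight lattice of $Z$ is $M$, and $\dim Z=\operatorname{rank}M+\dim P_\sigma/P$. The Borel-stable prime divisors of $Z$ are the $D\cap Z$ with $D\in\cD_\sigma$, and they define the same points $u_D$.
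\item[(b)] For $\alpha\in S$, the restriction $\alpha^\vee|_M$ is the sum of the $u_D$ over the colours $D$ moved by $\alpha$, except that it is twice this sum when $2\alpha$ is a spherical root.
\item[(c)] Up to positive multiples, $\Pi_\sigma$ is the set of spherical roots of $Z$. Its elements are linearly independent nonnegative combinations of $S_\sigma$. For a Weyl-invariant inner product, distinct elements have nonpositive product.
\item[(d)] An equivariant automorphism of a spherical homogeneous space multiplies each $f_\mu$ by a scalar, and is determined by the resulting character of the weight lattice. In particular these automorphisms commute. For the open orbit of $Z$, the weights killed by all the automorphisms that stabilize each colour form the lattice $\Z\Pi_\sigma$. This is the meaning of the normalization of $\Pi_\sigma$.
\end{itemize}

In arbitrary characteristic we will use the following lemma. Its proof is the shifting trick familiar from the theory of moment polytopes. Note that $W'$ is only assumed to be $B$-stable.

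\begin{lemma}[Extending weights]\label{lem:extend}
Let $W$ be a $G$-variety, and let $h$ be a $B$-eigensection of weight $\omega$ of a linearized line bundle $\cL$, such that $W_h=\{h\neq0\}$ is affine. Let $W'\subseteq W_h$ be a closed $B$-stable subvariety. Suppose that $k[W']$ contains an eigenfunction of weight $\mu$, and that $\mu+n\omega$ is dominant for $n\gg0$. Then, for some $l>0$, there is an eigenfunction of weight $l\mu$ in $k[W_h]$ which is not identically zero on $W'$.
\end{lemma}

\begin{proof}
Extend the eigenfunction to some $g\in k[W_h]$. Choose $n$ such that $gh^n$ extends to a section of $\cL^n$ on $W$ and $\lambda:=\mu+n\omega$ is dominant. The $G$-translates of $h$ and $gh^n$ generate a finitely generated graded algebra of sections. Let $\widehat W$ be its spectrum, with the action of $G':=G\times\Gm$, and let $\widehat W'\subseteq\widehat W$ be defined by the sections vanishing on $W'$. Then $gh^n$ restricts to an eigenfunction $\hat g$ on $\widehat W'$ for $B':=B\times\Gm$, of weight $(\lambda,n)$. This weight is dominant, so it is the weight of a $B'$-eigenvector $v$ in a finite-dimensional $G'$-module $V$.

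The morphism $G'\times^{B'}(\widehat W'\times kv)\to\widehat W\times V$ is proper, and $(w,cv)\mapsto c\hat g(w)$ defines a $G'$-invariant function on its source. The locus where this function equals $1$ therefore has a nonempty closed $G'$-stable image, which is disjoint from $\widehat W\times\{0\}$. Choose an invariant on $\widehat W\times V$ which equals $1$ on this image and $0$ on $\widehat W\times\{0\}$. One of its components $\Theta$, homogeneous of some degree $l>0$ in $V$, is nonzero on $\widehat W'\times\{v\}$. Now $\Theta(-,v)$ is an eigensection of $\cL^{ln}$ of weight $l\lambda$, and $\Theta(-,v)/h^{ln}$ is the required function.
\end{proof}

\subsection{Cox construction}\label{subsec:cox}

Let $X$ be $\Q$-factorial. We use a variant of the construction in \cite{Bri07} and \cite[Section 2.2]{Mon24}, graded by divisors instead of divisor classes. It needs no hypothesis on torus factors, and it gives a locally factorial variety even when $\Cl(X)$ has torsion. Put
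\[
\pi\colon\wt X:=\Spec_X\bigoplus_{E\in\Z^{\cD(X)}}\cO_X(E)\longrightarrow X,
\qquad \TT:=\Hom(\Z^{\cD(X)},\Gm).
\]
Let $s_D$ be the function on $\wt X$ given by the canonical section of $\cO_X(D)$.

\begin{proposition}\label{prop:cox}
Let $X$ be a $\Q$-factorial spherical variety.
\begin{enumerate}
\item $\wt X$ is a normal variety, and $\pi$ is an affine geometric quotient by $\TT$. The stabilizer scheme of a point over $x$ is $\Hom(\Cl(\cO_{X,x}),\Gm)$.
\item $\wt X$ is spherical under $G\times\TT$, and its Borel-stable prime divisors are the divisors $\pi^{-1}(D)=\dv(s_D)$ for $D\in\cD(X)$. In particular, $\wt X$ is locally factorial.
\item Let $p=0$. The coloured cones of corresponding orbits $Y$ and $\pi^{-1}(Y)$ have the same data $\cD_\sigma$, $S_\sigma$, $S^p$, $V_D$, $\Pi_\sigma$ and the same numbers $\langle u_D,\gamma\rangle$ for $\gamma\in\Pi_\sigma$. Hence one is vivid if and only if the other is.
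\end{enumerate}
\end{proposition}

\begin{proof}
Recall that the class group of a spherical variety is generated by its Borel-stable prime divisors.

(1) The sheaf of algebras is finite over its part in Cartier degrees, so it has finite type. It is normal, being the direct image of the structure sheaf of a $\TT$-torsor over the smooth locus $X_{\mathrm{reg}}$. A homogeneous element of degree $E$ is nilpotent on the fibre over $x$ unless some power of it generates a stalk $\cO_X(nE)_x$. In that case $E$ is principal at $x$ and the element is a unit. The reduced fibre is thus the spectrum of the group algebra of the divisors in $\Z^{\cD(X)}$ which are principal at $x$. This gives the remaining claims.

(2) Linearizations of the $\cO_X(D)$ over $X_{\mathrm{reg}}$ give an action of $G$ on $\wt X$ commuting with $\TT$. By (1), the $(B\times\TT)$-orbits are the preimages of the $B$-orbits, and similarly for $G$. Since $\pi$ is a torsor outside codimension two, $\dv(s_D)$ is the prime divisor $\pi^{-1}(D)$. Hence $\Cl(\wt X)=0$.

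(3) The eigenfunctions on $\wt X$ are the products $f_\mu\prod_D s_D^{n_D}$, so its weight lattice is $M\oplus\Z^{\cD(X)}$, and the point defined by $\pi^{-1}(D)$ restricts to $u_D$ on $M$. Restriction to $M$ maps the valuation cone of $\wt X$ onto $\cV$ \cite[Corollary 1.5]{Kno91}. The kernel of restriction consists of the rational one-parameter subgroups of the central torus $\TT$, and these lie in the valuation cone. So that cone is the full preimage of $\cV$, and $\wt X$ has the same spherical roots as $X$. Finally, a simple root moves $\pi^{-1}(D)$ exactly when it moves $D$. These data determine the ones listed.
\end{proof}

\subsection{Vividness}\label{subsec:vivid}

In this subsection $p=0$. For $E,E'\in\Z^{\cD_\sigma}$, write $E\preceq E'$ if $E'-E\in\dv_\sigma(\Z_{\geq0}\Pi_\sigma)$. This is a local version of the dominance order used for wonderful varieties, for example in \cite{BGM16}.

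\begin{proposition}[Vividness in the factorial case]\label{prop:vivid}
Suppose that each $D\in\cD_\sigma$ is the divisor on $\Omega$ of an eigenfunction $f_D$, and let $\lambda_D$ be its weight. Then $X$ is smooth along $Y$ if and only if $\sigma^c$ is vivid. In that case there is an $L$-equivariant isomorphism
\[
Z\cong Y_0\times\bigoplus_{D\in\cD_\sigma^{\max}}V(\lambda_D)^*.
\]
Here $V(\lambda_D)\cong V_D$ is the $L$-module generated by $f_D$, and $Y_0$ is the torus with character lattice $M_0:=\ker(\dv_\sigma)$.
\end{proposition}

\begin{proof}
The algebra $k[Z]$ is the direct sum of simple modules $V(\lambda)$, one for each $\lambda$ in the monoid $M_0\oplus\bigoplus_D\Z_{\geq0}\lambda_D$. By (b) we have $V(\lambda_D)\cong V_D$. The elements of $M_0$ and their negatives are dominant, so they are characters of $L$. In particular $\dv_\sigma$ is injective on $\Z\Pi_\sigma$, and $\preceq$ is a partial order.

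The ideal $\fa$ of $Y_0$ contains every $f_D$ and no unit, so it is the sum of the $V(\lambda)$ with $\lambda\notin M_0$. Thus $Y_0=\Spec k[M_0]$. By (a), its codimension $c$ in $Z$ is the right side of \eqref{eq:vivid}. Write $c'$ for the left side. We will use the implication
\begin{equation}\label{eq:tails}
V(\nu)\subseteq V(\lambda)V(\mu)\quad\Longrightarrow\quad\lambda+\mu-\nu\in\Z_{\geq0}\Pi_\sigma.
\end{equation}
To see it, note that every invariant valuation is nonpositive on $\lambda+\mu-\nu$, so this weight lies in the cone spanned by $\Pi_\sigma$. Every equivariant automorphism of the open orbit kills it, so it also lies in $\Z\Pi_\sigma$ by (d).

\emph{Step 1: a grading.} Let $v$ be an $L$-invariant valuation centred on $Y_0$. It is positive on each $\lambda_D$, zero on $M_0$, and nonpositive on $\Pi_\sigma$. By (c), the Gram matrix of $\Pi_\sigma$ is positive definite with nonpositive entries off the diagonal, so its inverse has nonnegative entries. Hence there are rational numbers $c_\gamma\geq0$ such that
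\[
\xi:=v+\sum_{\gamma\in\Pi_\sigma}c_\gamma\,(\gamma,-)
\]
vanishes on $\Pi_\sigma$. Each $(\gamma,-)$ is nonnegative on dominant weights and zero on characters of $L$. So $\xi$ is positive on each $\lambda_D$ and zero on $M_0$. After scaling $\xi$, \eqref{eq:tails} shows that placing $V(\lambda)$ in degree $\xi(\lambda)$ makes $k[Z]$ a graded algebra, with degree zero part $k[M_0]$ and irrelevant ideal $\fa$.

Give $D$ the degree $\xi(\lambda_D)$. Comparable divisors have equal degree, and there are finitely many effective divisors of each degree. So each $D\in\cD_\sigma$ lies below a nonzero divisor which is maximal for $\preceq$ among effective divisors. All components of that divisor belong to $\cD_\sigma^{\max}$. In other words,
\begin{equation}\label{eq:dominate}
\lambda_D\in\lambda_{D_1}+\dots+\lambda_{D_r}-\Z_{\geq0}\Pi_\sigma+M_0
\quad\text{with } r\geq1 \text{ and } D_i\in\cD_\sigma^{\max}.
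\end{equation}

\emph{Step 2: a finite morphism.} The subalgebra $k[M_0]$ and the submodules $V(\lambda_D)$ define an equivariant morphism
\[
\psi\colon Z\longrightarrow Z':=Y_0\times\bigoplus_{D\in\cD_\sigma^{\max}}V(\lambda_D)^*.
\]
Consider an orbit in $\psi^{-1}(Y_0\times\{0\})$, and an invariant valuation centred on its closure. This valuation is positive on $\lambda_D$ for all maximal $D$, and hence for all $D$ by \eqref{eq:dominate}. So the orbit is $Y_0$. Thus the $V(\lambda_D)$ with $D$ maximal generate a homogeneous ideal with radical $\fa$, and $\psi$ is finite by the graded Nakayama lemma. In particular $c\leq c'$.

\emph{Step 3: smooth implies vivid.} Suppose that $V(\lambda_D)\subseteq\fa^2$. Since $k[Z]$ is multiplicity free, $V(\lambda_D)\subseteq V(\lambda)V(\mu)$ for some $\lambda,\mu\notin M_0$. By \eqref{eq:tails}, $D$ lies below a sum of two nonzero effective divisors, so it is not maximal. Therefore $\fa/\fa^2$ contains the free $k[M_0]$-module $\bigoplus_{D\in\cD_\sigma^{\max}}k[M_0]\otimes V(\lambda_D)$, which has rank $c'$. If $X$ is smooth along $Y$, then $\fa/\fa^2$ has rank $c$, and so $c'=c$.

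\emph{Step 4: vivid implies smooth.} If $c'=c$, then $\psi$ is finite and surjective. On open orbits it is a map $L/H_1\to L/H_2$ with $H_1^\circ=H_2^\circ$. The group $H_2/H_1^\circ$ is abelian, by (d) applied to the spherical space $L/H_1^\circ$. So $k(Z)/k(Z')$ is Galois, and its group acts by equivariant automorphisms. These extend to $Z$, which is the normalization of $Z'$ in $k(Z)$.

Such an automorphism rescales each $f_D$, so it stabilizes each colour of $Z$. By (d), its character kills $\Pi_\sigma$. It also kills $M_0$ and the $\lambda_D$ with $D$ maximal, because the corresponding functions come from $Z'$. These weights generate $M$ by \eqref{eq:dominate}, so the automorphism is trivial. Thus $\psi$ is finite and birational onto a smooth variety, and hence an isomorphism.
\end{proof}

\begin{remark}[The horospherical case]\label{rem:horospherical}
Let $X$ be horospherical. Then every divisor in $\cD_\sigma$ is maximal, and the colours correspond to the roots in $S\setminus S^p$. A $G$-stable divisor contributes $1$ to each side of \eqref{eq:vivid}, so the equation becomes
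\[
\sum_{D\in\cF}(\dim V_D-1)=\dim P_\sigma/P.
\]
The $V_D$ with $D\in\cF$ are fundamental modules, and they embed the flag variety $P_\sigma/P$ in $\prod_{D\in\cF}\PP(V_D)$ by the generators of its nef cone. So the equation holds exactly when $P_\sigma/P$ is a product of projective spaces. By \cite[Proposition 2.7]{Mon24}, this is Monahan's condition on Dynkin diagrams.
\end{remark}

\begin{example}\label{ex:quadrics}
Let $Q$ be a nondegenerate quadratic form on $k^m$ with $m\geq5$. The hypersurfaces
\[
X_r:=\{Q(x)=t^r\}\quad(r\geq1),\qquad X_\infty:=\{Q(x)=0\}
\]
in $k^m\times k$ are factorial, and spherical under $\SO_m\times\Gm$. At the origin we have $\cD_\sigma=\{D,E\}$, where $D$ is cut out by an isotropic linear form and $E$ by $t$. Here $\dim V_D=m$ and $\dim V_E=1$, and the right side of \eqref{eq:vivid} is $2+(m-2)=m$.

For finite $r$ we have $\Pi_\sigma=\{\gamma\}$ with $\dv_\sigma(\gamma)=2D-rE$, while $\Pi_\sigma=\varnothing$ for $r=\infty$. So $D$ is always maximal, and $E$ is maximal unless $r=1$. Only $X_1\cong\A^m$ is vivid. If $\Gm$ acts with weights $1$ on $x$ and $2$ on $t$, then $X_1$ and $X_\infty$ have the same lattice and the same coloured cone at the origin. Hence the spherical roots cannot be left out of Definition~\ref{def:vivid}.
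\end{example}

\section{Main results}\label{sec:main}

We first prove Theorem~\ref{thm:factorial}, in arbitrary characteristic. The idea for (1) is as follows. The local group acts on the normal space to an orbit, and we want it to fix each semi-invariant linear form $s$ there. A power of $s$ is the initial form of an eigenfunction $f$ on $X$. Sphericity forces $f$ to have a corresponding formal root, and factoriality then puts this root, up to a unit, in the local ring of $X$.

\begin{proof}[Proof of Theorem~\ref{thm:factorial}(1)]
Fix an orbit $Y$ and a point $y\in Y\cap\Omega$. Replacing $X$ by $G\cdot\Omega$, we may assume that $Y$ is closed. Since $X$ is locally factorial, $\Omega$ is the nonvanishing locus of an eigensection $h$ of a linearized line bundle. For a variety over $X$, a subscript $\Omega$ denotes the preimage of $\Omega$. All uses of Lemma~\ref{lem:extend} are with pullbacks of $h$.

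\emph{Step 1: frames.} We use the frame bundle construction of \cite[Theorem 2.18]{EHKV01}. Let $n=\dim X$. By the Chevalley--Shephard--Todd theorem, each point of $X$ has an \'etale neighbourhood $U/F$ in which $F$ has invertible order, acts freely outside codimension two, and fixes a point $u\in U$ above the given one. Let $\rho\colon\Phi\to X$ be the relative spectrum of the direct image of the structure sheaf of the frame bundle $\Fr(X_{\mathrm{reg}})$. Over $U/F$ it is $\Fr(U)/F$, and $F$ acts freely on $\Fr(U)$ by tameness. So $\Phi$ is a smooth variety, and $\rho$ is an affine geometric quotient by $\GL_n$ which is a torsor outside codimension two. The action of $G$ on $\Fr(X_{\mathrm{reg}})$ extends to $\Phi$ and commutes with $\GL_n$.

The reduced preimage $\Phi_Y$ of $Y$ is a closed $(G\times\GL_n)$-orbit. Let $I$ be its ideal sheaf and let $\cN$ be its normal bundle. A function $f$ of $I$-adic order $d$ has an initial form $\ini(f)$, which is a function of degree $d$ on $\cN$. Fix $\varphi\in\Phi$ over $y$, and let $W$ be the fibre of $\cN$ at $\varphi$.

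Take a chart $U/F$ at $y$ as above. The stabilizer of $\varphi$ in $\GL_n$ is $F$. The stabilizers along $\Phi_Y$ all have the same order, so $F$ fixes pointwise the reduced preimage $Y_U\subseteq U$ of $Y$. Since $F$ acts faithfully and semisimply on $T_uU$, it acts faithfully on $W\cong T_uU/T_uY_U$. It therefore suffices to show that $F$ acts trivially on $W$.

\emph{Step 2: degeneration.} Let $\fX$ be the quotient by $\GL_n$ of the deformation to the normal bundle, $\Spec_\Phi\bigoplus_{d\in\Z}I^dt^{-d}$, where $I^d=\cO_\Phi$ for $d\leq0$. The stabilizers are finite, so this quotient is geometric. The variety $\fX$ is normal and affine over $X$, and it is the union of the open set $X\times\Gm$ and the image $C$ of $\cN$. It is spherical under $G\times\Gm$. Hence $B\times\Gm$ has a dense orbit in $C$.

Let $g$ be a homogeneous eigenfunction on $C_\Omega$. Its product with a high power of $h$ extends to $C$, so Lemma~\ref{lem:extend} applies to $C_\Omega\subseteq\fX_\Omega$ and the group $G\times\Gm$. The eigenfunctions of $B\times\Gm$ on $\fX_\Omega$ have the form $ft^{-d}$ with $f$ an eigenfunction on $\Omega$. We conclude that
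\begin{equation}\label{eq:lift}
\text{some power of $g$ equals $\ini(f)$ for an eigenfunction $f\in k[\Omega]$.}
\end{equation}

Since $f$ is determined up to a scalar by its weight, two homogeneous eigenfunctions on $C_\Omega$ of the same $B$-weight have the same degree. It follows that $B$ alone has a dense orbit in $C$. Otherwise the generic stabilizer in $B\times\Gm$ would have finite image in $\Gm$, giving a rational eigenfunction of $B$-weight zero and nonzero degree. That is impossible, because such a function is a ratio of homogeneous eigenfunctions on the affine variety $C_\Omega$. Consequently $B\times\GL_n$ has a dense orbit in $\cN$.

\emph{Step 3: an eigenfunction.} The group $B\times\GL_n$ is transitive on the base of $\cN_\Omega$. Let $\Gamma$ be the reduced stabilizer of $\varphi$ in this group. By Step 2, $\Gamma^\circ$ has a dense orbit in $W$. The projection $\Gamma\to B$ has kernel $F$ on points. So $\Gamma^\circ$ is solvable and centralizes $F$, and every character of $\Gamma^\circ$ has a multiple coming from $B$. In particular, conjugation by $\Gamma$ fixes all characters of $\Gamma^\circ$.

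Each $F$-isotypic component of $W^*$ contains a $\Gamma^\circ$-eigenvector $s$, so it suffices to show that every such $s$ is fixed by $F$. Because of the dense orbit, the weight of $s$ determines the line $ks$. This line is therefore stable under all of $\Gamma$, and a multiple of the corresponding character of $\Gamma$ comes from $B$. Hence a power of $s$ extends to a $\GL_n$-invariant eigenfunction on $(B\times\GL_n)\times^\Gamma W$.

The natural map from this bundle to $\cN_\Omega$ is finite and bijective, so it is purely inseparable. After passing to a further power, our function descends to $\cN_\Omega$ and then to $C_\Omega$. By \eqref{eq:lift}, we obtain an eigenfunction $f\in k[\Omega]$, of weight $\mu$ say, such that $\bar f:=\ini(f)$ satisfies
\[
\bar f|_W=s^{mq},
\]
where $m\geq1$ is invertible in $k$ and $q$ is a power of $p$. The zero set of $\bar f$ is the prime divisor $\Delta:=(B\times\GL_n)\cdot\ker(s)$ of $\cN_\Omega$. A finite purely inseparable morphism changes multiplicities only by powers of $p$, so $\dv(\bar f)=mc\Delta$ for an integer $c\geq1$.

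\emph{Step 4: extracting a root.} Let $\cO=\cO_{\Phi,\varphi}$. We claim that $f$ is an $m$-th power in the completion $\widehat\cO$. Let $e$ be the supremum of the integers $i$ for which we can solve
\begin{equation}\label{eq:approx}
f\equiv ag^m\pmod{I^{mq+i}},\qquad a\in\cO^\times,\ g\in\cO.
\end{equation}
The ring $\gr_I\cO$ is a polynomial ring over a regular local ring, hence factorial, so $e\geq1$. In any solution with $i\geq1$, the form $\ini(g)$ has degree $q$ and is an equation for $c\Delta$.

Let us compare two solutions for the same $i\geq1$. In $\widehat\cO$ we may absorb the units and write them as $g_1^m$ and $g_2^m$. In the factorization $g_1^m-g_2^m=\prod_{\zeta^m=1}(g_1-\zeta g_2)$, at most one factor has order greater than $q$. After multiplying $g_2$ by a root of unity, we therefore have
\begin{equation}\label{eq:compare}
g_1-g_2\in I^{q+i}\widehat\cO,\qquad
g_1^m-g_2^m\equiv mg_1^{m-1}(g_1-g_2)\pmod{I^{mq+i+1}\widehat\cO}.
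\end{equation}
If $e=\infty$, this shows that the approximate roots can be chosen to converge, and the claim follows.

Suppose that $e$ is finite, and take a solution of \eqref{eq:approx} with $i=e$. Let $r$ be the class of $\ini(f-ag^m)$ modulo $\ini(g)^{m-1}$. It is nonzero, since otherwise adding a suitable element of $I^{q+e}$ to $g$ would give a solution with $i=e+1$. It does not depend on the solution, by \eqref{eq:compare} and faithful flatness of completion.

Since $f$ is semi-invariant, the number $e$ is the same at every point of the orbit $(B\times\GL_n)\varphi$. So the local classes $r$ glue to a nonzero section of the structure sheaf of the divisor $(m-1)c\Delta\subseteq\cN_\Omega$. Being independent of choices, this section is $\GL_n$-invariant and $B$-semi-invariant of weight $\mu$. Let $j<(m-1)c$ be its order along $\Delta$. Then $r$ gives a nonzero section of $\cO_{\cN_\Omega}(-j\Delta)|_\Delta$, while $\bar f$ trivializes $\cO_{\cN_\Omega}(-mc\Delta)|_\Delta$. Thus
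\[
r^{mc}/\bar f^{\,j}
\]
is a regular $\GL_n$-invariant eigenfunction on $\Delta$. Its weight $(mc-j)\mu$ is a positive multiple of $\mu$.

A power of this function descends to the image $\Delta'\subseteq C_\Omega$ of $\Delta$. The dominance hypothesis of Lemma~\ref{lem:extend} holds, because any power of $f$ extends to $X$ after multiplication by a high power of $h$. The lemma gives an eigenfunction on $C_\Omega$, of weight $l\mu$ with $l>0$, which does not vanish on $\Delta'$. But $B$ has a dense orbit in $C$, so this function is proportional to $\bar f^{\,l}$, which does vanish on $\Delta'$. This contradiction proves the claim.

\emph{Step 5: conclusion.} By Step 4, the divisor of $f$ on $\Phi$ is divisible by $m$ near $\varphi$. Since $\rho$ is a geometric quotient and a torsor outside codimension two, the same holds on $X$ near $y$. The ring $\cO_{X,y}$ is factorial, so $f=af_0^m$ with $a\in\cO_{X,y}^\times$ and $f_0\in\cO_{X,y}$. Then $\ini(f_0)|_W$ is a nonzero multiple of $s^q$, and it is $F$-invariant because $f_0$ comes from $X$. As $q$ is a power of $p$, the group $F$ fixes $s$.
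\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factorial}(2)]
Suppose that $X$ has tame quotient singularities, and take a chart $U/F$ as in Step 1. The local class groups are finitely generated and killed by the orders of the groups $F$, so they are finite of invertible order. Over $U/F$, the variety $\wt X$ is $\wt U/F$, where $\wt U\to U$ is the $\TT$-torsor defined by the pullbacks of the divisors in $\cD(X)$. So $\wt X$ has tame quotient singularities. It is spherical and locally factorial by Proposition~\ref{prop:cox}, and hence smooth by part (1).

Conversely, under the stated conditions, Proposition~\ref{prop:cox} presents $X$ as an affine geometric quotient of a smooth variety by a torus, with finite stabilizer schemes of invertible order. Taking slices to the orbits shows that $X$ has tame abelian quotient singularities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
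(1)$\Rightarrow$(2). By Theorem~\ref{thm:factorial}, $X$ is $\Q$-factorial and $\wt X$ is smooth. So $\Sigma^c$ is simplicial. Proposition~\ref{prop:vivid} applies to $\wt X$ with $f_D=s_D$, and shows that its fan is vivid. Then $\Sigma^c$ is vivid by Proposition~\ref{prop:cox}(3).

(2)$\Rightarrow$(3). The same two propositions give a $\TT$-equivariant isomorphism
\[
\pi^{-1}(\Omega)\cong R_u(P_\sigma)\times\wt Y_0\times\bigoplus_{D\in\cD_\sigma^{\max}}V_D^*.
\]
Here $\TT$ acts trivially on the first factor, by translations on the torus $\wt Y_0$, and on $V_D^*$ through the degree $D$ of $s_D$. The characters of $\wt Y_0$ are the units $f_\mu\prod_D s_D^{n_D}$, so they satisfy $n_D=-\langle u_D,\mu\rangle$ for $D\in\cD_\sigma$, with the other $n_D$ arbitrary. The kernel of the action of $\TT$ on $\wt Y_0$ is therefore $F_\sigma:=\Hom(A_\sigma,\Gm)$, and $\wt Y_0\cong(\TT/F_\sigma)\times\Gm^b$. Dividing by $\TT$ identifies $\Omega$ with the variety displayed in the theorem, which is a simplicial affine toric variety. The $G$-translates of $\Omega$ cover $Y$, so this proves both (3) and the last assertion.

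(3)$\Rightarrow$(1). A simplicial affine toric variety is a finite quotient of a smooth one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fulton}]
By Theorem~\ref{thm:factorial}(2) and its proof, $X$ has tame abelian quotient singularities and is the geometric quotient of the smooth variety $\wt X$ by a torus acting with finite stabilizers. The variety $\wt X$ is affine over $X$, so it is quasiprojective. Now apply \cite[Theorem 1.2]{GS15}, as stated in the introduction.
\end{proof}

Gagliardi's criterion \cite[Theorem 1.2]{Gag15} says that a spherical variety in characteristic $0$ is smooth along an orbit if and only if three conditions hold. (It is stated over $\mathbb C$, and extends to $k$ by the Lefschetz principle.) Condition (1) is local factoriality. Condition (2) requires each indecomposable component with a colour, in the spherical closure of the localization at $S_\sigma$, to occur in a list of spherical systems of multiplicity-free spaces. Condition (3) prescribes the pairings of $\Pi_\sigma$ with the primitive generators of those rays of $\sigma$ which carry no colour of the localization.

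\begin{corollary}\label{cor:gagliardi}
In characteristic $0$, a spherical variety has quotient singularities if and only if its coloured fan is simplicial and every coloured cone satisfies conditions \textup{(2)} and \textup{(3)} of \cite[Theorem 1.2]{Gag15}.
\end{corollary}

\begin{proof}
We may assume that the fan is simplicial. The generators in condition (3) are then the $u_D$ for which $D\in\cD_\sigma$ is not moved by $S_\sigma$. Indeed, these points are primitive, since they come from $L$-stable divisors of $Z$. By Proposition~\ref{prop:cox}(3) and its proof, conditions (2) and (3) are thus the same for $X$ and $\wt X$. For the locally factorial variety $\wt X$ they amount to smoothness, so Theorem~\ref{thm:factorial}(2) gives the result.
\end{proof}

Next we remove the restriction on the characteristic from Monahan's theorem. In characteristic $0$, the hypothesis below says exactly that $X$ is horospherical.

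\begin{corollary}\label{cor:horospherical}
In any characteristic, let $X$ be a spherical variety whose open orbit is an equivariant torus torsor over $G/P^-$, where $P^-$ is a smooth parabolic subgroup. Then $X$ has tame quotient singularities if and only if $\Sigma^c$ is simplicial, is vivid in the sense of \cite[Definition 1.6]{Mon24}, and every $A_\sigma$ has order invertible in $k$.
\end{corollary}

\begin{proof}
We may take $P^-$ and $P_\sigma^-$ to be opposite to $P$ and $P_\sigma$. The description in \cite[Section 2.1]{Mon24} works in any characteristic: the projection of the open orbit extends to $G\cdot\Omega\to G/P_\sigma^-$, and $\Omega$ is the preimage of the open cell. Writing $\cB=P_\sigma^-/P^-$, we get
\[
\Omega\cong\A^a\times\Spec\bigoplus_{\mu\in\sigma^\vee\cap M}H^0(\cB,\cL_\mu),
\]
where $\cL_\mu$ is the line bundle associated with $\mu$. So $k[\Omega]$ is a normal, nonnegatively graded ring whose degree zero part is a Laurent polynomial ring. Hence $\Pic(\Omega)=0$. The Cartier locus of a divisor class is $G$-stable, so the local class groups along $Y$ equal $\Cl(\Omega)=A_\sigma$.

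Now let $\Sigma^c$ be simplicial, and apply the same description to $\wt X$. It shows that $\pi^{-1}(\Omega)$ is the product of a smooth variety with the multicone over $\cB$ defined by the fundamental line bundles $\cL_D$, $D\in\cF$. This multicone has dimension $\dim\cB+\#\cF$. Its tangent space at the vertex has dimension at least $\sum_D h^0(\cL_D)$, and $\cB$ embeds in $\prod_D\PP^{h^0(\cL_D)-1}$. So smoothness forces $\sum_D(h^0(\cL_D)-1)=\dim\cB$. Conversely, this equality makes $\cB$ the whole product, and then the multicone is an affine space.

The numbers $h^0(\cL_D)$ are given by Weyl's dimension formula in every characteristic. By Remark~\ref{rem:horospherical}, $\wt X$ is therefore smooth exactly when Monahan's condition holds. We conclude by Theorem~\ref{thm:factorial}(2).
\end{proof}

We finish with the two examples promised in the introduction. In both, $p=2$ and $Q=c^2+x_1y_1+x_2y_2$ is a quadratic form on $k^5$. The $c$-axis is the radical of the associated bilinear form.

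\begin{example}[The combinatorial data do not suffice]\label{ex:two}
Forgetting $c$ gives a finite bijective map from $X=\{Q=0\}$ to $\A^4$, which is equivariant for $\SO_5\times\Gm$. On both varieties, the regular eigenfunctions are the multiples of the powers of a single coordinate, and the divisor of that coordinate is the unique colour. So the two have the same lattice, valuation cone (the whole line) and coloured fan. However, $X$ is factorial and singular, so it does not have tame quotient singularities, by Theorem~\ref{thm:factorial}.
\end{example}

\begin{example}[Tameness is necessary]\label{ex:wild}
The group $\SO_3$ of the form $c^2+x_iy_i$ acts on $v_i:=(x_i,y_i)$ through a surjection onto $\SL_2$, and it changes $c$ by a linear form in $v_i$. Together with scaling, this gives an action of $G=\SO_3\times\SO_3\times\Gm$ on $k^5$. Let $X$ be the variety of tuples $(c,v_1,v_2,\ell_1,\ell_2,\tau)$, where $\ell_i\subseteq k^2$ is a line through the origin containing $v_i$, and $\tau$ is a nonzero linear form on $\ell_1\otimes\ell_2$ such that
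\[
Q(c,v_1,v_2)=\tau(v_1\otimes v_2).
\]
It is covered by the $G$-translates of the chart where $\ell_1=k(1,x)$ and $\ell_2=k(1,y)$. With $v_1=a(1,x)$ and $v_2=b(1,y)$, this chart is
\[
\{c^2=xa^2+zab+yb^2,\ z\neq0\}\subseteq\A^6.
\]
The element $a$ is prime, and inverting it gives a localized polynomial ring. So $X$ is locally factorial by Nagata's criterion. The map $(v_1,v_2,Q)\colon X\to k^2\times k^2\times k$ is equivariant, dominant and generically injective, and its target has a dense Borel orbit. So $X$ is spherical.

The binary form $xa^2+zab+yb^2$ is nondegenerate, so it splits \'etale locally. Hence $X$ is \'etale locally the product of a smooth variety with the singular surface $\{c^2=ab\}$. This surface is an open subset of $\PP(1,1,2)$, which is the quotient of $\PP^2$ by the involution $[t_0:t_1:t_2]\mapsto[t_0:t_1:t_2+t_0]$. Thus $X$ is singular and has wild quotient singularities. The surface is also $\A^2/\mu_2$, so Theorem~\ref{thm:factorial}(1) does not extend to quotients by linearly reductive finite group schemes either.
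\end{example}

\end{document}
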